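\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\bil}{Bil}
\DeclareMathOperator{\lk}{Lk}
\DeclareMathOperator{\id}{Id}

\title{Trace identities and the skein module at first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two results of March\'e on the Kauffman skein module at $t=-1+\epsilon$, where $\epsilon^2=0$. The transport equation for the Reidemeister torsion holds for thickened surfaces and handlebodies, and the twisted self-linking obeys the Kauffman relations. Both proofs rest on the trace identity in $\mathrm{SL}_2$ and on a formula which writes the difference of two smoothings as a second derivative.
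\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein module of an oriented 3-manifold $M$ is spanned by banded links, subject to two local relations involving a parameter $t$. At $t=-1$, a link $L$ behaves as the function $\chi_L=\prod_i(-\tr\rho(L_i))$ of a representation $\rho:\pi_1(M)\to\mathrm{SL}_2(\C)$, and the module is the ring of functions on the character variety $X(M)$, see \cite{bul,ps}. The next order is recorded by the \emph{derived skein module} $\cS'(M)$, in which $t=-1+\epsilon$ and $\epsilon^2=0$. For a thickened surface, its product encodes the Goldman bracket, see \cite{tur,bfk}. March\'e proved two further results about this module in \cite{mar}. The aim of this note is to simplify their proofs.

The first one concerns the skeins $f+\epsilon f'$ of $\partial M$ which become zero in $M$. If $M$ is a thickened closed surface or a handlebody, they satisfy the \emph{transport equation}
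\begin{equation}\label{transport}
f'=-\frac12\,\diverg_T X_f\quad\text{on }X(M),
\end{equation}
where $X_f$ is the Hamiltonian vector field of $f$ and $T$ is the Reidemeister torsion, seen as a volume form \cite[Propositions 3.1 and 3.2]{mar}. The equation is conjectured there for arbitrary $M$, a question which we leave aside. For handlebodies, the original proof finds $f'$ from the crossings of a handle slide, finds $X_f$ by twisted cohomology and twist flows, computes its divergence with matrices, and compares the results. We only do the first step. It presents $f'$ directly as the divergence of a vector field $Y$, and the same formula, applied with an extra curve on top, forces $X_f=-2Y$.

The second result is that the \emph{twisted self-linking}, a homology class attached to a link and a Zariski-dense representation in any 3-manifold, obeys the Kauffman relations at first order \cite[Proposition 4.2]{mar}. The original proof uses a product formula checked piece by piece, a homology computation near the diagonal of $M^2$, and a separate trace calculation for each way of closing up a crossing. We take the Hessian of $\chi_L$ as the definition of the class. The cancellation in the skein relation is then the trace identity differentiated twice, with no cases to distinguish, and Schur's lemma replaces the homology computation. As a result we only need the adjoint representation to be irreducible.

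Several ideas are kept from \cite{mar}: the reduction to handle slides and Haar measure, the collapse of a Kauffman triple onto a singular link, and the view of the self-linking as a second derivative, which is also used there to explain the product formula. The insertion of the Casimir tensor at a crossing is classical, see \cite{gol,amr,bfk}.

Section \ref{traces} contains the two identities and the expansion of a diagram. Section \ref{examples} proves the transport equation, and Section \ref{selflink} deals with the self-linking. No result of \cite{mar} is used.

\section{Trace functions}\label{traces}

\subsection{The derived skein module}

We write $G=\mathrm{SL}_2(\C)$ and $\g=\mathrm{sl}_2(\C)$, and multiply holonomies from left to right. Our 3-manifolds are oriented. A banded link is viewed as a link with a nowhere vanishing normal vector field, which is vertical in diagrams and local pictures.

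In a Kauffman triple $L_\times,L_0,L_\infty$, orient the two strands of $L_\times$ near the crossing so that the crossing is positive. We call $L_0$ the smoothing which respects these orientations. The defining relations $[L_\times]=t[L_\infty]+t^{-1}[L_0]$ and $[L\cup O]=-(t^2+t^{-2})[L]$, where $O$ is a trivial knot, read in $\cS'(M)$
\begin{equation}\label{kauffman}
[L_\times]+[L_0]+[L_\infty]=\epsilon\,([L_\infty]-[L_0]),\qquad [L\cup O]=-2[L].
\end{equation}
Exchanging the names of the smoothings would replace $\epsilon$ by $-\epsilon$. In our propositions, this only changes the sign conventions for the Poisson bracket and for the class $u$ introduced below.

\subsection{Differential calculus on trace functions}

Let $L$ be a closed 1-manifold carrying a flat $G$-bundle, and let $\chi_L$ be the product over its components of minus the trace of the holonomy. Take a point $x\in L$, an orientation of $L$ near $x$, and a traceless endomorphism $\xi$ of the fibre at $x$. Modify the bundle by an extra holonomy $e^{s\xi}$ across $x$, and denote by $\partial_{x,\xi}$ the derivative at $s=0$. This operator inserts $\xi$ in the trace, and it changes sign with the local orientation. For $x\ne y$, the \emph{Hessian} of $L$ is the bilinear form
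\[h_L(x,y)(\xi,\eta)=\partial_{x,\xi}\,\partial_{y,\eta}\,\chi_L.\]
Fix a basis $e_1,e_2,e_3$ of $\g$ which is orthonormal for the form $\tr(\xi\eta)$. For a bilinear form $\phi$ on $\g$, set $Q(\phi)=2\sum_k\phi(e_k,e_k)$.

Given a Kauffman triple, collapse the crossing to a four-valent vertex. This gives a graph $\Gamma$, and each of the three links runs exactly once over each edge of $\Gamma$.

\begin{lemma}\label{identities}
Let $x,y\in L_\times$ be the two points above the vertex, with local orientations respected by $L_0$. For every flat $G$-bundle on $\Gamma$, we have
\begin{gather}
\chi_{L_\times}+\chi_{L_0}+\chi_{L_\infty}=0,\label{trace}\\
\chi_{L_\infty}-\chi_{L_0}=Q(h_{L_\times}(x,y)).\label{casimir}
\end{gather}
\end{lemma}

\begin{proof}
Let $A,B$ be the holonomies of the two loops of $\Gamma$ at the vertex. Up to a common factor, the three terms of \eqref{trace} are $\tr A\tr B$, $-\tr AB$ and $-\tr AB^{-1}$ in some order. Their sum is zero since $B+B^{-1}=(\tr B)\id$.

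In \eqref{casimir}, reversing one local orientation and exchanging $L_0$ with $L_\infty$ changes the sign of both sides. So we may assume that the local orientations extend to $L_\times$. The right side is obtained by inserting at the vertex the endomorphism $2\sum_k e_k\otimes e_k=2P-\id$ of $\C^2\otimes\C^2$, where $P$ swaps the factors. Inserting $P$ reconnects the strands into $L_0$, which has one component more or one less than $L_\times$. The right side is therefore $-2\chi_{L_0}-\chi_{L_\times}$, and \eqref{trace} concludes.
\end{proof}

\subsection{Diagrams on a surface}

Let $\Sigma$ be a closed oriented surface. The multicurves, that is the diagrams with no crossing and no trivial circle, form a basis of $\cS'(\Sigma\times[0,1])$ over $\C[\epsilon]/(\epsilon^2)$, see \cite[Theorem 3.1]{prz}. Their trace functions form a basis of $\C[X(\Sigma)]$, see \cite{ps,cm}. Hence a skein is written uniquely as $f+\epsilon f'$ with $f,f'\in\C[X(\Sigma)]$. Stacking $f$ over $g$ gives
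\begin{equation}\label{product}
f\cdot g=fg+\frac{\epsilon}{2}\{f,g\},
\end{equation}
where $\{\,,\}$ is the Goldman bracket, normalized by this formula, see \cite{bfk}.

For a crossing $c$ of a diagram $D$, let $h_D(c)$ be the Hessian at the two points above $c$, with local orientations making $c$ positive. Then
\begin{equation}\label{diagram}
[D]=\chi_D+\epsilon\sum_c Q(h_D(c)).
\end{equation}
Indeed, resolve all the crossings. Each one contributes a factor $-1\pm\epsilon$, and each trivial circle a factor $-2$. By \eqref{trace}, the constant term is $\chi_D$, and the terms whose $\epsilon$ comes from $c$ add up to $\chi_{D_\infty}-\chi_{D_0}$, where only $c$ is smoothed. By \eqref{casimir}, this is $Q(h_D(c))$.

\section{The transport equation}\label{examples}

Let $M$ be a thickened closed surface or a handlebody. Put $\Sigma=\partial M$ and take a collar $\Sigma\times[0,1]$ whose top is $\partial M$. Then $X(M)$ is a Lagrangian subvariety of $X(\Sigma)$. For $f$ in its ideal $\cP$, the derivation $X_f=\{f,\cdot\}$ is a vector field on $X(M)$, and we set $\diverg_TX_f=L_{X_f}T/T$. Let $\cP'$ be the kernel of the map $\cS'(\Sigma\times[0,1])\to\cS'(M)$.

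We prove \eqref{transport} for every $f+\epsilon f'\in\cP'$. As all links can be pushed into the collar, each $f\in\cP$ is the constant term of such an element, and the case $f=0$ of \eqref{transport} shows that $f'$ is unique modulo $\cP$. So the operator $\Upsilon(f)=f'\bmod\cP$ of \cite{mar} is well defined, and our statement is the equality $-2\Upsilon(f)=\diverg_TX_f$ considered there.

We use the same descriptions of $T$ as \cite{mar}; constant factors play no role.
\begin{itemize}
\item For a thickened surface $S\times[0,1]$, it is the Liouville form of $X(S)$, see \cite{wit} and \cite[Theorem 1]{hp}.
\item For a handlebody of genus $n$, it is the quotient of the Haar form $\mu$ of $G^n$ by the invariant volume form of the generic conjugation orbits, see \cite[Section 3.1]{hp}.
\end{itemize}
In genus one, we take these descriptions as definitions. A conjugation-invariant vector field $Y$ on $G^n$ descends to $X(M)$. Its local flow commutes with conjugation, so it preserves the volume forms of the orbits, and therefore $\diverg_\mu Y=\diverg_TY$.

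\begin{proposition}
Let $M=S\times[0,1]$, where $S$ is a closed oriented surface. Every $f+\epsilon f'\in\cP'$ satisfies \eqref{transport}.
\end{proposition}

\begin{proof}
Here $X(M)$ is the diagonal of $X(\Sigma)=X(S)\times X(S)$. Write $f=\sum_i a_i\otimes b_i$, the first factor being the top one. The image of $a_i\otimes b_i$ in $\cS'(M)$ is $a_i\cdot b_i$, so \eqref{product} gives $f'=-\frac12\sum_i\{a_i,b_i\}$ on the diagonal. Evaluating $X_f$ on functions $g\otimes1$ shows that $X_f=\sum_ib_iX_{a_i}$ there. Since each $X_{a_i}$ preserves the Liouville form, $\diverg_TX_f=\sum_i\{a_i,b_i\}$.
\end{proof}

\begin{proposition}
Let $M$ be a handlebody. Every $f+\epsilon f'\in\cP'$ satisfies \eqref{transport}.
\end{proposition}

\begin{proof}
Choose meridian discs $W_1,\dots,W_n$ cutting $M$ into a ball. By general position \cite[Proposition 2.2]{prz}, the module $\cP'$ is spanned by the handle slides $[D']-[D]$. Here $D$ is a diagram on $\Sigma$, and $D'$ is a band sum of $D$ with a curve $m$ parallel to some $\partial W_i$ and drawn under $D$. After pulling $D$ along the band, we may assume that the band is short and carries no crossing. Equation \eqref{transport} is linear, and it holds for $\epsilon(f+\epsilon f')=\epsilon f$ because $f$ vanishes on $X(M)$. So it is enough to treat one slide $f+\epsilon f'=[D']-[D]$, say with $i=1$.

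Place $W_1$ right beside $m$, on the side opposite to the band, and coorient it towards $m$. A point $(A_1,\dots,A_n)\in G^n$ defines the flat bundle on $M$ which is trivial off the discs and has holonomy $A_i$ across $W_i$. Let $V_k$ be the vector field on $G^n$ with flow $A_1\mapsto A_1e^{se_k}$. It preserves $\mu$.

Each strand passing through $W_1$ crosses over $m$ just beside it, and these crossings $c$ are the only new crossings of $D'$. Orient these strands away from $W_1$, and orient $m$ so that all the new crossings are positive. The flow of $V_k$ then inserts $e^{se_k}$ in the upper strand at every $c$, so that $V_k=\sum_c\partial_{c,e_k}$. As the bundle is trivialized along $m$, the function $Y_k=2\,\partial_{p,e_k}\chi_{D'}$ on $G^n$ is the same for all points $p$ of $D'$ lying on $m$. For the same reason, the old crossings contribute equally to the expansions \eqref{diagram} of $D$ and $D'$ on $G^n$. What remains is
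\begin{equation}\label{slide}
f'=\sum_c\sum_k\partial_{c,e_k}Y_k=\sum_kV_k(Y_k)=\diverg_\mu Y,\qquad\text{where }Y=\sum_kY_kV_k.
\end{equation}
The field $Y$ is invariant under conjugation, because $\sum_ke_k\otimes e_k$ is.

Now lay over $D$ a multicurve which avoids the band, and let $g$ be its trace function. We get another slide, namely $g\cdot(f+\epsilon f')$, whose vector field is $gY$. By \eqref{product}, Equation \eqref{slide} for this slide reads
\[gf'+\tfrac12\{g,f\}=\diverg_\mu(gY)=gf'+Y(g).\]
The functions $g$ span $\C[X(\Sigma)]$, so $X_f=-2Y$ on $X(M)$. Together with \eqref{slide}, this is \eqref{transport}.
\end{proof}

\section{Twisted self-linking}\label{selflink}

\subsection{The Hessian as a cycle}

Let $M$ be any connected 3-manifold, which we replace by its interior, and let $\rho:\pi_1(M)\to G$ be a representation. Denote by $\ad_\rho$ the adjoint flat bundle, and by $\bil_\rho$ the flat bundle on $M^2$ of bilinear forms on $(\ad_\rho)_p\times(\ad_\rho)_q$. On a tubular neighborhood $U$ of the diagonal $\Delta$ the two fibres are identified, so the alternating forms make up a subbundle $\Lambda^2\ad_\rho^*$. Following \cite{mar}, set
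\[\cH(M,\rho)=H_2\bigl(C_*(M^2\setminus\Delta,\bil_\rho)\big/C_*(U\setminus\Delta,\Lambda^2\ad_\rho^*)\bigr).\]

We call \emph{ribbon} a map $\gamma:L\times[-1,1]\to M$, with $L$ a closed 1-manifold, whose two sides $L^\pm=\gamma(L\times\{\pm1\})$ are disjoint and which is narrow: $(\gamma(x,a),\gamma(x,b))\in U$ for all $x,a,b$. It need not be an embedding. A banded link gives a ribbon by spreading it slightly along its normal field. Write $x^\pm=\gamma(x,\pm1)$, and identify the fibres at $x^\pm$ with the fibre at $\gamma(x,0)$ across the ribbon.

Let $C_2L$ be the surface $L\times L$ cut along its diagonal. Map it to $M^2\setminus\Delta$ by $(x,y)\mapsto(x^-,y^+)$, and give it the flat coefficient $h_L(x,y)$. This twisted 2-chain requires no orientation of $L$: reversing the local orientation at $x$ or at $y$ changes the sign of both the surface and the coefficient. On the two edges of the cut, $h_L$ inserts $\xi\eta$ and $\eta\xi$. The boundary is thus a chain in $U\setminus\Delta$ with the alternating coefficient $\pm\partial_{x,[\xi,\eta]}\chi_L$, and we obtain a class
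\[Z(L)\in\cH(M,\rho).\]
A homotopy through ribbons gives in the same way a 3-chain on $C_2L\times[0,1]$, so it does not change $Z(L)$. In particular $Z$ is an isotopy invariant of banded links.

For a knot, the coefficient is $-\tr(\xi A\eta B)$, where $A$ and $B$ are the holonomies from $x$ to $y$ and from $y$ to $x$. So $-Z(L)$ is the twisted self-linking $z^2(L)$ of \cite{mar}. For a link, splitting $C_2L$ into its components gives $Z(L)=(-1)^{\#L}z(L)$, where
\[z(L)=\sum_iz^2(L_i)\prod_{j\ne i}\tr\rho(L_j)+\sum_{i\ne j}z^-(L_i)\times z^+(L_j)\prod_{k\ne i,j}\tr\rho(L_k)\]
is the class considered there. In this formula, $z^\pm(L_i)$ is the curve $L_i^\pm$ with coefficient $\xi\mapsto\partial_{x,\xi}\tr\rho(L_i)$.

\subsection{The Kauffman relations}

For $p\in M$ and a bilinear form $\phi$ on $(\ad_\rho)_p$, let $u\otimes\phi\in\cH(M,\rho)$ be the class of $\{p\}\times S^2$ with coefficient $\phi$, where $S^2$ bounds a small ball around $p$. It is oriented so that $[J\times J']=\lk(J,J')\,u$ for disjoint knots $J,J'$ in a ball. Put $K(\xi,\eta)=\frac16\tr(\xi\eta)$, so that $Q(K)=1$. The class $u\otimes K$ does not depend on $p$.

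\begin{lemma}\label{schur}
If $\ad_\rho$ is irreducible, then $u\otimes\phi=Q(\phi)\,u\otimes K$ for all $\phi$.
\end{lemma}

\begin{proof}
Dragging the sphere around loops shows that the map $\phi\mapsto u\otimes\phi$ is invariant under $\pi_1(M)$. Composed with any linear form on $\cH(M,\rho)$, it gives an invariant element of $\g\otimes\g\simeq\operatorname{End}(\g)$, which is a multiple of $Q$ by Schur's lemma. Taking $\phi=K$ determines the multiple.
\end{proof}

Make $\cH_\epsilon(M,\rho)=\C\oplus\epsilon\,\cH(M,\rho)$ into a $\C[\epsilon]/(\epsilon^2)$-module by the rule $\epsilon\cdot(a+\epsilon z)=\epsilon\,(a\,u\otimes K)$.

\begin{proposition}
Suppose that $\ad_\rho$ is irreducible, as is the case when $\rho$ is Zariski-dense. Then $\Phi([L])=\chi_L(\rho)+\epsilon Z(L)$ defines a $\C[\epsilon]/(\epsilon^2)$-linear map $\Phi:\cS'(M)\to\cH_\epsilon(M,\rho)$.
\end{proposition}

\begin{proof}
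We check the relations \eqref{kauffman}. Their constant terms hold by \eqref{trace} and $\chi_O=-2$. Their terms in $\epsilon$ are
\begin{gather}
Z(L_\times)+Z(L_0)+Z(L_\infty)=(\chi_{L_\infty}-\chi_{L_0})\,u\otimes K,\label{first}\\
Z(L\cup O)=-2Z(L).\label{second}
\end{gather}
Both take place in a ball, which we shrink so that any two of its points form a pair in $U$. Inside this ball the ribbons are vertical, with their $+$ side up.

Deform the three ribbons of \eqref{first} onto one and the same map $\Gamma\times[-1,1]\to M$, where $\Gamma$ is the graph of Lemma \ref{identities}, lying in a horizontal plane inside the ball. The three resulting cycles add up to zero. Indeed they consist of the same cells: a square for each ordered pair of distinct edges, and two triangles for each edge. On each cell, the sum of the three coefficients is
\[\partial_{x,\xi}\,\partial_{y,\eta}\,(\chi_{L_\times}+\chi_{L_0}+\chi_{L_\infty}),\]
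and this vanishes because \eqref{trace} holds for every flat bundle on $\Gamma$.

It remains to see how the deformation changes the classes. For $L_0$ and $L_\infty$, we move the two arcs horizontally until they touch. The two sides stay at different heights, so $Z$ is unchanged. For $L_\times$, we lower the upper strand onto the other one. The sides meet exactly once, transversally, when the $-$ side of the upper strand passes through the $+$ side of the lower strand. Thus the 3-chain of this homotopy meets $\Delta$ in a single point. Its coefficient there is $h_{L_\times}(x,y)$, where $x,y$ are the two points of the crossing, oriented so as to make it positive. Removing a small ball around this point shows that $Z$ decreases by $u\otimes h_{L_\times}(x,y)$; the sign comes from the fact that a positive crossing of $L^-$ over $L^+$ is switched, which lowers a linking number by one. By Lemma \ref{schur} and Equation \eqref{casimir}, we get
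\[Z(L_\times)+Z(L_0)+Z(L_\infty)=u\otimes h_{L_\times}(x,y)=(\chi_{L_\infty}-\chi_{L_0})\,u\otimes K,\]
which is \eqref{first}.

For \eqref{second}, take $O$ to be a horizontal circle. On $C_2L$ the coefficient is multiplied by $\chi_O=-2$. On $L\times O$ and $O\times L$ it is zero, since elements of $\g$ are traceless. On $O\times O$ it is the constant form $-\chi_L\tr(\xi\eta)$, and the torus $O^-\times O^+$ bounds $D^2\times O^+$ in $M^2\setminus\Delta$, where $D^2$ is the horizontal disc spanning $O^-$. This proves \eqref{second} and the proposition.
\end{proof}

\end{document}
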